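\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ve}{\varepsilon}
\newcommand{\fin}{f_{\rm in}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\dW}{\mathsf d}

\title[Condensation in a mean-field Fokker--Planck equation]{Bose--Einstein condensation in a mean-field Fokker--Planck equation: Uniqueness and stability beyond blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The 3D Kaniadakis--Quarati equation for bosons is studied in the presence of a mean-field interaction. The interaction removes the comparison principle and makes the position of the condensate an unknown. For weak interactions and bounded, decaying data without any symmetry, we prove that there is a unique global measure solution with a Rayleigh--Jeans singularity at its singular times. The condensate moves along a Lipschitz curve. Through all blow-ups and blow-downs, the solution depends Lipschitz continuously, in the Wasserstein distance, on the data and on the interaction. It obeys the energy dissipation identity and converges to the unique minimiser of the free energy. The key step is a duality argument in which the singularity itself flattens the test functions.
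\end{abstract}

\maketitle

\section{Introduction}

We study the nonlocal Fokker--Planck equation
\begin{equation}\label{FP}\tag{FP$_W$}
\partial_tf=\nabla\cdot\big(\nabla f+h(f)\nabla U\big),\qquad U=\tfrac12|v|^2+W*\mu_t,\qquad t>0,\ v\in\R^3,
\end{equation}
with the bosonic mobility $h(f)=f(1+f)$. Here $\mu_t$ is the distribution of all particles, and $\mu_t=f(t)\dd v$ until a condensate appears. For $W=0$ this is the model of Kaniadakis and Quarati \cite{KQ}. Mean-field versions are discussed by Chavanis \cite{Ch}, and the exchange energy of Hartree--Fock theory modifies the one-particle energy by a term of this form. Formally, \eqref{FP} is the gradient flow, with the convex mobility $h$, of
\[
\cH(\mu)=\int\Phi(f)\dd v+\frac12\int|v|^2\dd\mu+\frac12\iint W(v-v')\dd\mu\dd\mu ,
\]
where $f$ is the density of the regular part of $\mu$ and $\Phi(f)=f\log f-(1+f)\log(1+f)$. For $W=0$, the minimiser of mass $m$ has an atom exactly when $m>m_c:=(2\pi)^{3/2}\zeta(3/2)$, see \cite{BGT}.

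The earlier results on continuation concern $W=0$. Solutions can blow up in finite time \cite{To}, in contrast to the two-dimensional case \cite{CCLR}. A one-dimensional analogue was continued past blow-up in \cite{CHR}. The closest work to ours is that of Hopf \cite{Ho}. For isotropic data in 3D she constructed a global measure solution, determined its singularity profile and proved relaxation to the minimiser. For anisotropic data she obtained subsequential limits of a regularisation, and left their relaxation open in general \cite[Remark~1.8]{Ho}. Recent work treats general drifts before concentration \cite{BFZ}, an inhomogeneous model for data below a bounded equilibrium \cite{APT}, and numerical schemes \cite{TTZ}.

The theories in \cite{CHR,Ho} rest on comparison between solutions. At the end of her paper, Hopf asks for an approach to uniqueness and stability in the presence of singularities that survives when this structure is lost \cite[Section~5.3]{Ho}. Equation \eqref{FP} is a basic instance. If two densities $f_1\le f_2$ agree near a point, then $\partial_t(f_2-f_1)=\nabla\cdot(h(f_1)\nabla W*(f_2-f_1))$ there, which has no sign. The purpose of this paper is to provide such an approach.

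The main obstacle is the following. A condensate sits at the minimum point $X(t)$ of $U$, and near it $f\approx2|v-X|^{-2}$. A perturbation $\delta U$ of the potential thus creates a flux $h(f)\nabla\delta U$ of size $|v-X|^{-4}$, which is not locally integrable. Our remedy comes from the adjoint of the equation for the difference of two solutions. Its drift is close to $4(v-X)/|v-X|^2$, and this forces its solutions to be flat at $X$ to an order close to $3$. Any order above $2$ compensates the flux. To use this fact we need a quantitative singularity profile at all times, without symmetry and with a moving centre. The maximum principle enters only through explicit barriers, for one solution and its own potential or for a linear equation.

\subsection{Main results}
We assume throughout:
\begin{enumerate}[label=(H\arabic*)]
\item $W\in C^4_b(\R^3)$ is even.
\item $0\le\fin\le C_{\rm in}(1+|v|)^{-6}$ and $m:=\int\fin>0$.
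\item $\kappa:=m\|D^2W\|_\infty\le\kappa_0$.
\end{enumerate}
The number $\kappa_0\in(0,10^{-3}]$ is an absolute constant, fixed in Lemmas~\ref{l:scheme} and~\ref{l:T1}. The size of $C_{\rm in}$ is not restricted, and $m$ may be supercritical. For every non-negative measure $\nu$ of mass $m$, the potential $U_\nu=\frac12|v|^2+W*\nu$ is uniformly convex. We denote its minimum point by $X_\nu$. Along a curve $\mu_t$ we write
\[
U(t)=U_{\mu_t},\qquad X(t)=X_{\mu_t},\qquad r=|v-X(t)|,\qquad \bar U=U-\min U .
\]

\begin{definition}\label{def}
A \emph{solution} is a weakly continuous curve of non-negative measures $\mu_t=f(t)\dd v+a(t)\delta_{X(t)}$ of mass $m$ such that
\begin{enumerate}[label=(S\arabic*)]
\item $f\in C([0,\infty);L^1)$, $f(0)=\fin$, and $f$ solves \eqref{FP} classically in $\{t>0,\ r>0\}$;
\end{enumerate}
and such that for every $T$ there is $K\ge1$ for which, at each time $t\le T$,
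\begin{enumerate}[label=(S\arabic*),resume]
\item $f\le Kr^{-2}$;
\item either $\mu_t$ has a bounded density ($t$ is \emph{regular}), or $f\ge K^{-1}r^{-2}$ for $0<r\le K^{-1}$ ($t$ is \emph{singular}).
\end{enumerate}
\end{definition}

Condition (S3) is a weak form of the dichotomy in \cite[Theorem~1.2]{Ho}. It excludes the unphysical states made of an atom on top of a smooth density. Let $\dW$ be the Kantorovich ($1$-Wasserstein) distance, and put
\[
G(x)=(e^x-1)^{-1},\qquad \lambda(t)=\begin{cases}(1+\|f(t)\|_\infty)^{-1/2}&\text{if $t$ is regular},\\0&\text{if $t$ is singular}.\end{cases}
\]
Constants in the theorems depend only on $m$, $C_{\rm in}$ and $\|W\|_{C^4}$.

\begin{theorem}[Global existence and uniqueness]\label{t:wp}
Equation \eqref{FP} has exactly one solution. It satisfies $f\le C\min\{r^{-2},r^{-6}\}$ for all times. The position $X$ of the condensate is Lipschitz continuous, and its mass $a$ is H\"older continuous with exponent $3/5$.
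\end{theorem}

\begin{theorem}[Stability]\label{t:stab}
Let $\mu^1,\mu^2$ be the solutions for two sets of data $(\fin^i,W_i)$ with the same mass, both satisfying \textup{(H1)--(H3)}. Then for all $t\ge0$
\[
\dW(\mu^1_t,\mu^2_t)\le Ce^{Ct}\big(\dW(\mu^1_0,\mu^2_0)+\|\nabla W_1-\nabla W_2\|_\infty\big).
\]
\end{theorem}

This is an estimate of Dobrushin type \cite{Do}, although the drift is unbounded and depends on the pointwise values of $f$.

\begin{theorem}[Universal space profile]\label{t:prof}
There is $r_0>0$ such that
\begin{equation}\label{profile}
-Cr^{5/2}\le\log(1+1/f)-\bar U\le C(\lambda^2+r^{5/2})\qquad\text{whenever }r>0,\ r+\lambda(t)\le r_0.
\end{equation}
In particular, $f=G(\bar U)+O(r^{-3/2})$ near $X(t)$, uniformly over all singular times.
\end{theorem}

\begin{theorem}[Convergence to the minimiser]\label{t:long}
For $0\le s\le t$,
\begin{equation}\label{edi}
\cH(\mu_t)+\int_s^t\!\!\int\frac{|\nabla f+h(f)\nabla U|^2}{h(f)}\dd v\dd t'=\cH(\mu_s).
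\end{equation}
The functional $\cH$ has a unique minimiser $f_{\min}\dd v+a_{\min}\delta_0$ of mass $m$. As $t\to\infty$,
\[
X(t)\to0,\qquad a(t)\to a_{\min},\qquad f(t)\to f_{\min}\ \text{ in }L^p(\R^3),\quad 1\le p<3/2 .
\]
If $m>(1-\kappa)^{-3/2}m_c$, a condensate is present at all large times. If $m<(1+\kappa)^{-3/2}m_c$, the solution is eventually bounded.
\end{theorem}

\begin{remark}
For $W=0$ and isotropic data, the limiting measure of \cite{Ho} satisfies (S1)--(S3), by Proposition~1.1, Theorem~1.2 and Lemma~2.8 there. For data admissible in both papers it is therefore our solution, and by Theorem~\ref{t:stab} it is stable under anisotropic and nonlocal perturbations. Our proofs do not use the results of \cite{Ho}.
\end{remark}

\subsection{Outline}
Section~\ref{s:ex} constructs a solution by an explicit scheme and derives two-sided bounds for any solution. Section~\ref{s:prof} sharpens them to \eqref{profile}. Section~\ref{s:stab} contains the duality argument for uniqueness and stability. Section~\ref{s:long} treats the energy identity and the long-time behaviour.

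\subsection{Notations}
We fix a smooth radial cut-off $\chi$ with $0\le\chi\le1$, $\chi=0$ on $B_1$ and $\chi=1$ outside $B_2$. We put $[\phi]=\|\nabla\phi\|_\infty+\|D^2\phi\|_\infty$, and call $\{r=0\}$ \emph{the curve}. Unless stated otherwise, $c$ and $C$ may also depend on the constant $K$ in Definition~\ref{def}. For the solution we construct, $K$ depends only on the data and not on $T$.

Sub- and supersolutions refer to $\cN[g]=\partial_tg-\Delta g-\nabla\cdot(h(g)\nabla U)$ with $U$ given. We use three standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item Kato's inequality: for a subsolution $f$ and a supersolution $g$, the function $z=(f-g)_+$ satisfies $\partial_tz\le\Delta z+\nabla\cdot((1+f+g)z\nabla U)$. Comparison with barriers follows by integration.
\item If $|b|\le C/\ell$ on a parabolic cylinder of size $\ell$, non-negative solutions of $\partial_tf=\nabla\cdot(\nabla f+bf)$ obey scale-invariant H\"older and Harnack estimates \cite{AS}.
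\item The local $W^{2,1}_p$ and Schauder estimates for linear parabolic equations \cite{LSU}.
\end{enumerate}

\section{Approximation scheme}\label{s:ex}

Let $B=m\|\nabla W\|_\infty$. All potentials of the form $U_\nu$ satisfy
\begin{equation}\label{pot}
\begin{gathered}
|X|\le B,\qquad|\nabla U-(v-X)|\le\kappa r,\qquad|\Delta U-3|\le3\kappa,\qquad|\bar U-\tfrac12r^2|\le\tfrac\kappa2r^2,\\
(1-\kappa)|X_1-X_2|\le\|\nabla U_1-\nabla U_2\|_\infty .
\end{gathered}
\end{equation}

\subsection{Upper bounds and continuity in time}

\begin{lemma}\label{l:bar}
Let $z\in\R^3$, $N\ge0$ and $P\ge100+2N$. Suppose that $\dot S=-N$ and $S(t)\ge40^2|X(t)-z|^2$. With $\sigma=(|v-z|^2-S)/P$, the function $\bar f=10\min\{\sigma^{-1},\sigma^{-3}\}$ is a supersolution in $\{\sigma>0\}$.
\end{lemma}

\begin{proof}
Put $y=v-z$ and $\xi=|y|^2/P\ge\sigma$. By \eqref{pot}, $y\cdot\nabla U\ge0.97|y|^2$ and $\Delta U\le3.01$. For $F=10\sigma^{-l}$ with $l\in\{1,3\}$ this gives
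\[
\frac{\cN[F]}{|F'(\sigma)|}\ge\xi\Big(1.94(1+2F)-\frac{3.01}l(1+F)\Big)-\frac NP-\frac{16\,\xi}{\sigma P}.
\]
The bracket is at least $0.9/\sigma$, both for $l=1$, $\sigma\le1$ and for $l=3$, $\sigma\ge1$. Hence $\cN[F]>0$ wherever $F$ realises the minimum.
\end{proof}

We set $\bar f=\infty$ in $\{\sigma\le0\}$. By (H2) there is $P_0\ge100$ such that $\fin\le\bar f(0)$ whenever $P\ge P_0$ and $|z|\le B$. The choice $z=0$, $N=0$, $S=(40B+2)^2$ shows that every solution obeys
\begin{equation}\label{tail}
f\le C_0|v|^{-6}\qquad\text{for }|v|\ge80B+4 .
\end{equation}
Here and below, $C_0$ depends only on the data.

\begin{lemma}\label{l:mod}
Let $\mu$ be a solution, $0<\tau=t-s\le1$, and $\phi\in C^2_b$. Let $\rho>0$ satisfy $\rho\ge2\sup_{[s,t]}|X-X(s)|$. Then, with an absolute constant $c_0$,
\begin{align}
\Big|\int\phi\dd(\mu_t-\mu_s)\Big|&\le c_0m\|\nabla\phi\|_\infty(\rho+K\tau/\rho)+C_0[\phi]\tau,\label{moda}\\
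\Big|\int\phi\dd(\mu_t-\mu_s)\Big|&\le m\|\nabla\phi\|_\infty|X(t)-X(s)|+C[\phi]\big(\rho^2+\tau\log(2+1/\rho)\big).\label{modb}
\end{align}
\end{lemma}

\begin{proof}
Let $\phi_\rho=\phi(X(s))+(\phi-\phi(X(s)))\chi((v-X(s))/\rho)$. This function is constant near the curve. By conservation of mass,
\begin{equation}\label{weak}
\frac{\mathrm d}{\mathrm dt}\int\phi_\rho\dd\mu=\int\big(f\Delta\phi_\rho-h(f)\nabla U\cdot\nabla\phi_\rho\big)\dd v .
\end{equation}
By (S2) and \eqref{tail}, the right side is bounded by an absolute multiple of $K\|\nabla\phi\|_\infty\int_{r\ge\rho/2}f/r$, plus $C_0[\phi]$. The last integral is at most $2m/\rho$, and also at most $C\log(2+1/\rho)$.

The difference $\phi-\phi_\rho$ is supported in $\overline{B_{2\rho}}(X(s))$ and bounded by $2\rho\|\nabla\phi\|_\infty$. This proves \eqref{moda}. For \eqref{modb}, note that the regular part has mass at most $C\rho$ in this ball, and that $\phi-\phi_\rho=\phi-\phi(X(s))$ at the atoms.
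\end{proof}

Let $o=\sup_{[s,t]}|X-X(s)|$. Apply \eqref{modb} with $\rho=2o+\sqrt\tau$ to $\phi=e\cdot\nabla W(z-\cdot)$, $|e|=1$, for which $m\|\nabla\phi\|_\infty\le\kappa$. With \eqref{pot} we get $(1-2\kappa)o\le C(o^2+\tau\log(3/\tau))$. Since $o$ is continuous in $t$ and vanishes for $t=s$, it follows that $o\le C\tau\log(3/\tau)$ for small $\tau$. Using \eqref{modb} again, also for the second derivatives of $W$, we obtain
\begin{equation}\label{hold}
|X(t)-X(s)|+\|\nabla U(t)-\nabla U(s)\|_{C^1}\le C|t-s|^{9/10}.
\end{equation}
Moreover, \eqref{moda} and mollification of $\phi$ at scale $\sqrt\tau$ give
\begin{equation}\label{sqrt}
\dW(\mu_t,\mu_s)\le C|t-s|^{1/2}.
\end{equation}

\subsection{The scheme}
Let $\ve>0$ be small, $M=\ve^{-2}$ and $t_j=j\ve^2/10$. The state is $\mu_t=f\dd v+a\delta_{X(t)}$, where $X(t)$ minimises the potential $U(t)$ defined next. We start from $(\fin,0)$. Let $U^j=U_{\mu_{t_j}}$ and $U^{-1}=U^0=U_{\fin}$.

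\emph{Step.} On $[t_j,t_{j+1}]$, let $U(t)$ interpolate linearly from $U^{j-1}$ to $U^j$. Keep $a$ fixed and solve $\cN[f]=0$ classically, from data $f\le M$. Comparison with spatially constant supersolutions shows that $(1+\|f\|_\infty)^{-1}+4t$ is non-decreasing. So the solution exists and $f\le10M$ throughout the step.

\emph{Exchange.} At time $t_{j+1}$, replace $f$ by
\[
\min\{f,M\}+\vartheta\,(M-f)_+\big(1-\chi((v-X)/\ve)\big),
\]
where $\vartheta\in[0,1]$ is maximal subject to the mass being at most $m$. The remaining mass is the new value of $a$. Thus $a>0$ implies $f=M$ on $B_\ve(X)$ after the exchange. Nothing happens if $a=0$ and $f\le M$.

\begin{lemma}\label{l:scheme}
If $\kappa_0$ is small enough, the scheme satisfies \eqref{tail}, \eqref{hold} and $f\le Kr^{-2}$ for all times, with constants depending only on the data.
\end{lemma}

\begin{proof}
An exchange increases $f$ only in $B_{2\ve}(X)$, so \eqref{tail} holds as before. We prove by induction on $j$ that
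\begin{equation}\label{Om}
\|\nabla U(t)-\nabla U(s)\|_\infty\le\Omega|t-s|^{1/2}\qquad\text{on }[0,t_j]
\end{equation}
for a large constant $\Omega$. Assume \eqref{Om} and let $T\le t_j$. Use Lemma~\ref{l:bar} on $[0,T]$ with $z=X(T)$, $N=(80\Omega)^2$, $S=N(T-t)$ and $P=P_0+2N$. On $B_{2\ve}(X(t))$ we have $\sigma\le8\ve^2/P$, hence $\bar f\ge M$. So exchanges preserve $f\le\bar f$. At $t=T$ this gives $f\le Kr^{-2}$ with $K=10P$.

Let $s<t\le t_j$ be grid times with $\tau=t-s\le1$, and take $\rho=10\sqrt{K\tau}$. Since $\ve^2\le10\tau$, all exchanges during $[s,t]$ take place in $B_\rho(X(s))$, where $\phi_\rho$ is constant. Hence Lemma~\ref{l:mod} holds for the scheme. By \eqref{moda}, for $i,i'\le j$,
\[
\|\nabla U^i-\nabla U^{i'}\|_\infty\le\big(c_1\kappa\Omega+C_0\big)|t_i-t_{i'}|^{1/2},
\]
with $c_1$ absolute and $C_0$ independent of $\Omega$. For $\tau>1$ we simply use the bound $2B$. Linear interpolation costs at most a factor $3$. So \eqref{Om} extends to $[0,t_{j+1}]$ if $6c_1\kappa_0\le1$ and $\Omega\ge6C_0$.

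Finally, let $\omega(\tau)$ be the supremum of $\|\nabla U^i-\nabla U^{i'}\|_\infty$ over $|t_i-t_{i'}|\le\tau$. By \eqref{modb}, $\omega(\tau)\le\frac\kappa{1-\kappa}\omega(\tau)+C\tau\log(3/\tau)$ for $\tau\le1$. This yields \eqref{hold} as above.
\end{proof}

\subsection{Lower bounds}
If a step starts with $a>0$, then $\|f\|_\infty\ge cM$ throughout that step, by (F2). For the scheme we therefore define
\[
\lambda=\max\{(1+\|f\|_\infty)^{-1/2},A_0\ve\},
\]
with $A_0\ge1$ so large that $\lambda=A_0\ve$ whenever $a>0$, and on both sides of every non-trivial exchange. Then $\lambda$ is continuous and $\lambda^2+4t$ is non-decreasing. The same is true for bounded classical solutions, with the original definition of $\lambda$.

We use the barriers $\underline f=k(1/D-1/R^2)$, where $D=|v-z|^2+\Theta(t)$ and $0\le\partial_tR^2\le\frac12$. Note that $\Delta(1/D)=(2-8\Theta/D)/D^2$. At points where $D\le R^2$ and $|\nabla U|\le C\sqrt D$, we find
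\begin{equation}\label{sub}
k^{-1}D^2\cN[\underline f]\le-\dot\Theta-\tfrac32+8\Theta/D+C(D+k).
\end{equation}
We always take $k$ and $R$ so small that the last term is below $\frac1{10}$.

\begin{lemma}\label{l:low}
Let $f$ be the scheme, or a solution that is bounded and classical on $[T_0,T]$. There are $k,r_1>0$, independent of $\ve$, $T_0$ and $\|f\|_\infty$, such that at time $T$
\[
f\ge\frac{k}{2(r^2+\lambda^2)}\qquad\text{whenever }\ r^2+\lambda^2\le\tfrac14\min\{r_1^2,T-T_0\}.
\]
\end{lemma}

\begin{proof}
We may assume $T-T_0\le r_1^2$.

\emph{Step 1: the core.} Suppose that $\ell=\lambda(t)$ is small and that $\lambda\ge\ell/2$ on $[t-\ell^2/200,t]$. We claim that
\begin{equation}\label{core}
f(t)\ge c\ell^{-2}\quad\text{ on }B_{2\ell}(X(t)).
\end{equation}
Assume first that no non-trivial exchange occurs in this time window and that $\|f(t)\|_\infty\ge c\ell^{-2}$. The supremum is attained in $\{r\le C\ell\}$. In the window, $f\le C\ell^{-2}$, so the drift $(1+f)\nabla U$ is bounded by $C/\ell$ on $\{r\le C\ell\}$. By the H\"older estimate, $f\ge c\ell^{-2}$ at some point at a slightly earlier time. Harnack's inequality then gives \eqref{core}.

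This covers classical solutions, and the scheme if $\ell>2A_0\ve$. If $\ell\le2A_0\ve$, apply the same argument just before the last grid time preceding $t$, where $\lambda\le C\ve$. The resulting lower bound survives the exchange and, by (F2), one further step.

\emph{Step 2: a barrier.} Define
\begin{align*}
\theta(t)&=\min_{T_0\le s\le t}\big(\tfrac1{16}\lambda(s)^2+8(t-s)\big),\\
D(t,v)&=\theta(t)+\min_{t\le s\le T}\big(|v-X(s)|^2+\tfrac14(s-t)\big).
\end{align*}
Then $\theta+t/4$ is non-decreasing. We show that $f>k(1/D-2/(t-T_0))$ on $(T_0,T]$. For $t=T$ this gives the lemma.

The inequality holds for $t$ near $T_0$. It is preserved by exchanges, because $k/\theta<M$. Suppose that it first fails at $(t,v)$, and let $s$ be a minimiser in $D(t,v)$. Then $D<(t-T_0)/2$, and $|\nabla U|\le C\sqrt D$ by \eqref{hold}. For $t'\le t$ near $t$, the function $D$ is bounded above by $|v'-X(s)|^2+\Theta(t')$, with equality at $(t,v)$. Here $\Theta$ is affine, $\Theta(t)=\theta(t)+(s-t)/4$, and its slope is specified below. The corresponding barrier touches $f$ from below, so the right side of \eqref{sub} is non-negative.

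If the minimum defining $\theta(t)$ is attained before $t$, we may take $\dot\Theta=8-\frac14$. This is a contradiction. Otherwise $\theta(t)=\lambda(t)^2/16$ and $\lambda(t')^2\ge\lambda(t)^2-128(t-t')$ for $t'\le t$. Also $\lambda(t)^2<8(t-T_0)$. Hence \eqref{core} holds at time $t$. We may take $\dot\Theta=-\frac12$, and \eqref{sub} forces $\Theta>D/10$. By the minimality of $s$,
\[
\tfrac14(s-t)\le r^2-|v-X(s)|^2\le C\sqrt D\,(s-t)^{9/10},
\]
so $s-t\le CD^5$. For small $r_1$ we conclude that $\theta\ge D/20$ and $r\le2\lambda(t)$. Now \eqref{core} gives $f\ge c\lambda^{-2}>k/D$ if $k$ is small, again a contradiction.
\end{proof}

\begin{proposition}\label{p:two}
For every solution, $\lambda^2+4t$ is non-decreasing. If $T_0$ is regular, the solution is bounded and classical on a short interval after $T_0$. Moreover, for some $r_2>0$,
\begin{equation}\label{two}
f\ge c\,(r+\lambda)^{-2}\qquad\text{whenever }r+\lambda\le r_2 .
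\end{equation}
\end{proposition}

\begin{proof}
Let $T_0$ be regular and $\bar f=(\lambda(T_0)^2-4(t-T_0))^{-1}-1$. Off the curve, $g=\min\{f,\bar f\}$ is a bounded supersolution. Let $X_\rho$ be the mollification of $X$ at time scale $\rho^2$, and test with $\chi((v-X_\rho(t))/\rho)$. By \eqref{hold}, the error terms are $O(\rho)$. So $\int g(t)\ge\int g(T_0)=m$. Hence $a=0$ and $f\le\bar f$. The same cut-offs show that $f$ solves the equation across the curve. This proves the first two claims.

At singular times, \eqref{two} is (S3). By (S3), the singular times form a closed set. Let $T$ be regular, and let $T_0$ be the last singular time before $T$, or $T_0=0$ if there is none. Then $f$ is locally bounded on $(T_0,T]$, since by Lemma~\ref{l:low} a blow-up time in this interval would be singular. Lemma~\ref{l:low} now gives \eqref{two} if $r^2+\lambda^2\le(T-T_0)/8$. This suffices if $T_0=0$, because small values of $\lambda(T)$ force $T\ge c$.

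In the remaining case, $T_0$ is singular and $T-T_0\le8(r^2+\lambda^2)$. Use the barrier $\underline f$ with $z=X(T_0)$, a small fixed $R\le1/K$, and $\Theta=\epsilon+8(t-T_0)$. It lies below $f(T_0)$ by (S3). Its positive part is a subsolution by \eqref{sub}. Applying (F1) and letting $\epsilon\to0$ gives \eqref{two}.
\end{proof}

\subsection{Passage to the limit}\label{ss:lim}
On compact sets away from the curve, exchanges have no effect for small $\ve$. By Lemma~\ref{l:scheme} and (F3), along a subsequence $\ve\to0$, $X$ and $U$ converge locally uniformly and $f$ converges in $C^{1,2}_{\rm loc}$ off the limiting curve. By dominated convergence $f(t)$ converges in $L^1$, and so $a(t)$ converges. The delay in the potential vanishes, so $U(t)=U_{\mu_t}$ in the limit. On a fixed initial time interval there are no non-trivial exchanges. Thus (S1) and (S2) hold.

Fix $t$. If $\lambda(t)\to0$ along a further subsequence, Lemma~\ref{l:low} gives the second alternative in (S3). Otherwise $a(t)=0$ for small $\ve$ and $f(t)$ is uniformly bounded. We have obtained a solution with $K$ independent of $T$.

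\section{Universal space profile}\label{s:prof}

Let $\mu$ be any solution. By (S3) and the strong maximum principle, $f>0$ off the curve for $t>0$. Set $w=\log(1+1/f)$, so that $f=G(w)$ and $\lambda^2\le w\le1/f$. A direct calculation gives
\[
\partial_tw=\Delta w-\Delta U+b\cdot(\nabla U-\nabla w),\qquad b=\coth(w/2)\nabla w .
\]
For a fixed time $T$ we use the notation
\[
y=v-X(T),\qquad\tau=T-t\ge0,\qquad u=\bar U(T,\cdot)-w,\qquad \cL=\partial_t-\Delta+b\cdot\nabla .
\]
By \eqref{hold},
\begin{equation}\label{ueq}
|\cL u|\le C\tau^{9/10}(1+|b|),\qquad|\bar U(t)-\bar U(T)|\le C\tau^{9/10}(|y|+\tau^{9/10}).
\end{equation}

\subsection{Improvement of flatness}

\begin{lemma}\label{l:flat}
Let $\eta=10^{-4}$ and $\theta\ge0$, and fix a sign. Suppose that
\[
\pm(\bar U-w)\le\eta r^2+\theta+C_1\tau^{5/4}\qquad\text{for }0<r\le\rho_1,\ 0\le\tau\le\rho_1^2<T .
\]
Then $\pm(\bar U-w)\le2\theta+Cr^{5/2}$ at time $T$ for $r\le c$, where $c$ and $C$ also depend on $C_1$ and $\rho_1$.
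\end{lemma}

\begin{proof}
Let $\varrho^2=|y|^2+\tau/100$, $A=8\eta\varrho_0^{-1/2}$ and $\Psi=2\theta+A\varrho^{5/2}$. If $\varrho_0$ is small, $A$ is large, and \eqref{ueq} gives
\[
\pm u\le3\eta|y|^2+\Psi/2\qquad\text{in }\{\varrho\le\varrho_0\}.
\]
Wherever $\pm u>\Psi$, it follows that $\Psi<\pm u<6\eta|y|^2$. At such points $\varrho<\varrho_0$ and $|y|\ge\tau^{5/8}$. Hence a positive supremum of $\pm u-\Psi$ would be attained at a point with $\varrho<\varrho_0$, which lies off the curve by \eqref{hold}.

At that point $\pm\nabla u=gy$ with $g=\frac52A\varrho^{1/2}\le20\eta$. Using $|u|\le6\eta|y|^2$ and \eqref{pot}, we get $b\cdot y\ge3.9$ and $|b|\le5/|y|$. Therefore
\[
\pm\cL u\ge\cL\Psi\ge g\big(b\cdot y-\tfrac72-\tfrac1{200}\big)\ge\tfrac12A\varrho^{1/2}.
\]
On the other hand, $|\cL u|\le C\tau^{9/10-5/8}\le C\varrho^{1/2}$. This is a contradiction for large $A$.
\end{proof}

To verify the hypothesis we use blow-up limits. Consider solutions $f_n$ with common constants, and points $(t_n,v_n)$ with $t_n\ge c$ and $r_n\to0$. Along a subsequence, the functions $r_n^2f_n(t_n+r_n^2s,X_n(t_n)+r_ny)$ converge in $C^{1,2}_{\rm loc}(\{s\le0,\ y\ne0\})$ to a solution $F$ of
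\begin{equation}\label{lim}
\partial_sF=\Delta F+\nabla\cdot(F^2\nabla Q).
\end{equation}
Here $Q$, the limit of $\bar U_n/r_n^2$, is a quadratic form with $\|D^2Q-I\|\le\kappa_0$. We have used (S2), \eqref{hold} and (F3). For $F=k/Q$, the right side of \eqref{lim} equals
\begin{equation}\label{kQ}
k(k-1)\,\nabla\cdot(Q^{-2}\nabla Q),\qquad\text{and}\qquad\nabla\cdot(Q^{-2}\nabla Q)=\frac{Q\Delta Q-2|\nabla Q|^2}{Q^3}<0 .
\end{equation}

\begin{lemma}\label{l:up}
We have $w\ge\bar U-Cr^{5/2}$ for $r\le1$.
\end{lemma}

\begin{proof}
By Proposition~\ref{p:two}, $w\ge c$ for small times, so we may assume $t\ge c$. Let $k$ be the largest limit of $f_n\bar U_n(t_n,v_n)$ over all sequences as above. It is finite by (S2). The blow-up limit along an extremal sequence satisfies $F\le k/Q$, with equality at a point $(0,y_0)$, $|y_0|=1$. There $\partial_sF\ge0$, so \eqref{kQ} rules out $k>1$. Hence $\bar U-w\le\eta r^2$ for small $r$. Now apply Lemma~\ref{l:flat} with $\theta=0$.
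\end{proof}

\subsection{Slow variation of the core}
The next lemma shows that $\lambda$ cannot decrease at the self-similar rate.

\begin{lemma}\label{l:slow}
For $0<T_0\le T$ we have $\lambda(T_0)\le C\lambda(T)+C(T-T_0)^{5/8}$.
\end{lemma}

\begin{proof}
It suffices to prove the following. If $0<\ell\le\lambda(T_0)$, $\ell$ is small and $\tau_1:=T-T_0\le c\ell^{8/5}$, then $\lambda(T)\ge c\ell$.

Let $\theta=\epsilon_0\ell^2$, with $\epsilon_0\le10^{-3}$ to be chosen, and $S=\ell^2+(t-T_0)/100$. In $\{|y|^2\le S\}$ we compare $u$ with
\[
\Psi=-3\theta+e(t)+4\theta\,(|y|^2/S)^{5/4},\qquad \dot e=C'\big((\theta/S)^{5/4}+\tau_1^{9/10}\theta^{-1/2}\big),\quad e(T_0)=0 .
\]
The constant $C'$ will not depend on $\epsilon_0$. We have
\[
e\le CC'\big(\epsilon_0^{1/4}\theta+\ell^{76/25}\theta^{-1/2}\big)\le\theta
\]
if first $\epsilon_0$ and then $\ell$ is small, because $76/25>3$.

At time $T_0$ we have $w\ge\ell^2$, so $u<-3\theta\le\Psi$. On $\{|y|^2=S\}$, Lemma~\ref{l:up} and \eqref{ueq} give $u\le C(\ell^2+\tau_1)^{5/4}<\theta\le\Psi$. As long as $u\le\Psi$, we have $w\ge|y|^2/3+2\theta$ in $\{|y|^2\le S\}$. Outside this set $r\ge\ell/2$, and (S2) applies. So $\lambda\ge c\ell$ and the solution stays classical.

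At a first touching point, $\nabla u=\nabla\Psi=gy$ with $g=10\theta S^{-5/4}|y|^{1/2}\le10\epsilon_0$. Hence $|b|\le C\theta^{-1/2}$ and $b\cdot y\ge0$, while $b\cdot y\ge3.9$ if $|y|^2\ge10^4\theta$. Consequently,
\[
\cL u\ge\cL\Psi\ge\dot e+g\big(b\cdot y-\tfrac72-\tfrac1{200}\big)\ge\dot e-C(\theta/S)^{5/4}.
\]
For large $C'$ this contradicts \eqref{ueq}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:prof}]
The first inequality is Lemma~\ref{l:up}. Let $k$ be the smallest limit of $f_n\bar U_n(t_n,v_n)$ over all sequences with $r_n\to0$ and $\lambda_n(t_n)/r_n\to0$. By \eqref{two}, $k>0$. By Lemma~\ref{l:slow}, $\lambda_n(t_n+r_n^2s)/r_n\to0$ for each $s\le0$. So the blow-up limit along an extremal sequence satisfies $F\ge k/Q$, with equality at some $(0,y_0)$. Now \eqref{kQ} rules out $k<1$.

Together with \eqref{two}, this gives $w-\bar U\le\eta r^2+C\lambda^2$ whenever $r+\lambda$ is small. By Lemma~\ref{l:slow}, $\lambda(t)^2\le C\lambda(T)^2+C\tau^{5/4}$. If $\lambda(T)$ is small, Lemma~\ref{l:flat} therefore applies with the lower sign and $\theta=C\lambda(T)^2$.
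\end{proof}

\subsection{Consequences}
Write $f_\lambda=G(\bar U+\lambda^2)$. By \eqref{profile}, (S2) and Lemma~\ref{l:up}, for $r\le1$,
\begin{equation}\label{close}
|f-f_\lambda|\le C\frac{\lambda^2+r^{5/2}}{(r+\lambda)^4},\qquad f\le G(\bar U)+Cr^{-3/2}.
\end{equation}
The first estimate is trivial when $r+\lambda>r_0$.

Since $\nabla f_\lambda+h(f_\lambda)\nabla U=0$, the right side of \eqref{weak} vanishes if $f$ is replaced by $f_\lambda$. After subtracting this identity, it is bounded by $C[\phi](1+\int_{r\le1}|f-f_\lambda|/r)\le C[\phi]$. Thus \eqref{modb} holds without the logarithm. Arguing as for \eqref{hold}, we obtain
\begin{equation}\label{lip}
|X(t)-X(s)|+\|U(t)-U(s)\|_{C^1}\le L|t-s|
\end{equation}
for a constant $L$.

The next lemma shows that the weak distance controls the condensate and the core. It is essential that the exponent exceeds $1/2$.

\begin{lemma}\label{l:int}
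Let $\delta>0$ be small. Let the indices $1,2$ refer either to states of two solutions of mass $m$ with $\dW(\mu^1,\mu^2)+\|\nabla U_1-\nabla U_2\|_\infty\le\delta$, or to one solution at two times at distance at most $\delta$. Then
\[
|a_1-a_2|\le C\delta^{3/5},\qquad\lambda_1\le C\lambda_2+C\delta^{3/5}.
\]
\end{lemma}

\begin{proof}
For $\delta^{2/5}\le R\le\frac12$ define the renormalised mass
\[
n=\int\zeta\dd\mu-\int\zeta\,G(\bar U)\dd v,\qquad \zeta=1-\chi((v-X)/R).
\]
We use \eqref{close}, the estimate $\int(G(\bar U)-f_\lambda)\le C\lambda$, and the fact that $f\le\lambda^{-2}\le G(\bar U)/2$ for $r\le c\lambda$. They give
\begin{equation}\label{n}
a-C\lambda-CR^{3/2}\le n\le a-c\min\{\lambda,R\}+CR^{3/2}.
\end{equation}
In both situations $|X_1-X_2|+\|\nabla U_1-\nabla U_2\|_\infty\le C\delta$. The first integrals in $n_1$ and $n_2$ differ by at most $C\delta/R$. For two solutions this follows from the definition of $\dW$, and for one solution from \eqref{weak} and (S2). Since $|\bar U_1(X_1+y)-\bar U_2(X_2+y)|\le C\delta|y|$, the second integrals differ by at most
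\[
C\int_{|y|\le1}\min\{|y|^{-2},\delta|y|^{-3}\}\dd y\le C\delta\log(1/\delta).
\]
Hence $|n_1-n_2|\le C\delta^{3/5}$.

If $a_2>0$, then $\lambda_2=0$, and \eqref{n} with $R=\delta^{2/5}$ gives $a_2\le a_1+C\delta^{3/5}$. By symmetry, the first claim follows. If $\lambda_1>0$, then $a_1=0$. Take $R=\max\{\delta^{2/5},c'\lambda_1\}$. Then \eqref{n} gives $cc'\lambda_1\le C\lambda_2+C\delta^{3/5}+C(c')^{3/2}\lambda_1$. For small $c'$ this is the second claim.
\end{proof}

\section{Uniqueness and stability}\label{s:stab}

Let $\mu^1,\mu^2$ be solutions of mass $m$, possibly with different interactions. Let $I=[T_0,T]\subset(0,\infty)$ have small length $\tau$, and let $\delta>0$ be a small number with
\[
\delta\ge\sup_I\big(\dW(\mu^1_t,\mu^2_t)+\|\nabla U_1-\nabla U_2\|_\infty\big).
\]
In this section $X=X_1$, $y=v-X(t)$, $r=|y|$ and $s=T-t$. We put
\[
\rho=\delta^{3/5},\qquad\Lambda(t)^2=\rho^2+\inf_{t'\in I}\big(\lambda_1(t')^2+\eta|t-t'|\big),
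\]
where $\eta\in(0,1)$ will be chosen below and $\tau\le\eta^5$. Then $\Lambda^2$ is $\eta$-Lipschitz. By Lemma~\ref{l:int},
\begin{equation}\label{La}
c\Lambda\le\lambda_i+\rho\le C\Lambda\quad(i=1,2),\qquad|a_1-a_2|\le C\rho,
\end{equation}
with constants independent of $\eta$. Note also that $|X_1-X_2|\le2\delta\le\rho/4$.

\subsection{The dual problem}
Let $b=\chi(2y/\rho)(1+f_1+f_2)\nabla U_1$. In $\{r\ge\rho\}$, the difference $z=f_1-f_2$ satisfies
\begin{equation}\label{z}
\partial_tz=\Delta z+\nabla\cdot\big(bz+h(f_2)\nabla(U_1-U_2)\big).
\end{equation}
By \eqref{La}, $f_i\le C(r+\Lambda)^{-2}$ for $r\ge\rho/2$. With Theorem~\ref{t:prof} we obtain, for a large constant $K_1$,
\begin{equation}\label{b}
\begin{gathered}
b\cdot y\ge0,\qquad |b|\le C(r+\Lambda)^{-1}\ \text{ for }r\le3,\qquad|b-v|\le C\ \text{ for }r\ge1,\\
b\cdot y\ge3.9\quad\text{ for }K_1\Lambda\le r\le1/K_1 .
\end{gathered}
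\end{equation}
Let $\phi_T\in C_c^\infty$ be $1$-Lipschitz. Let $\phi$ be the bounded classical solution on $I$ of
\[
\cL^*\phi:=\partial_t\phi+\Delta\phi-b\cdot\nabla\phi=0,\qquad\phi(T)=\phi_T .
\]

\begin{proposition}[Flatness of the dual solution]\label{p:dual}
If $\eta$ and $\tau$ are small, then
\[
|\nabla\phi|\le C\min\big\{1,(r+\Lambda)/\sqrt s\,\big\}^{7/4}.
\]
\end{proposition}

Step 2 of the proof uses the analytic form \cite{IL} of reflection coupling \cite{LR}. Adding a Lyapunov function to a concave function of the distance is an idea we take from \cite{EGZ}. Here it is used at the variable scale $\Lambda(t)$.

\begin{proof}
\emph{Step 1: large scales.} Since $b\cdot y\ge0$, the function $\Psi=(r^2+6s)^{1/2}+Ls$ satisfies $\cL^*\Psi\le0$. Therefore
\begin{equation}\label{osc0}
|\phi-\phi_T(X(T))|\le r+C\sqrt s .
\end{equation}
Suppose that $r\le2$ and $r+\Lambda\ge c_2\sqrt s$, for any fixed $c_2>0$. Consider the forward cylinder of size $R=c(r+\Lambda)$ at $(t,v)$, truncated at time $T$. On it $|b|\le C/R$, and the oscillation of $\phi$ is at most $CR$. Subtracting the caloric extension of $\phi_T$ and using (F3) gives $|\nabla\phi|\le C$.

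For $r\ge2$, subtract instead the solution $\phi^0$ of the dual problem with drift $v$, which is $1$-Lipschitz. In $\{r\ge1\}$ the difference $\phi-\phi^0$ has zero terminal data, a bounded source and, by \eqref{osc0}, bounded boundary values. So it is bounded. In coordinates following the flow $\dot v=-v$ the drift is bounded, and (F3) again gives $|\nabla\phi|\le C$.

\emph{Step 2: oscillation at small scales.} Let $\alpha=11/4$. For two points $x,x'$ at distances $r,r'$ from $X(t)$, put $\Sigma=r+r'+\Lambda$. We claim that, for a small $c_1>0$,
\begin{equation}\label{osc}
\phi(t,x)-\phi(t,x')\le Cs^{-7/8}\Sigma^\alpha\qquad\text{in }\mathcal R=\{\Sigma<c_1\sqrt s\}.
\end{equation}
For $x\ne x'$ let $e=(x-x')/|x-x'|$, and consider the degenerate parabolic operator
\[
\cL_2=\partial_t+\Delta_x+\Delta_{x'}+2\sum_{i,j}(\delta_{ij}-2e_ie_j)\partial_{x_i}\partial_{x'_j}-b(x)\cdot\nabla_x-b(x')\cdot\nabla_{x'} .
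\]
It annihilates $\phi(t,x)-\phi(t,x')$. On functions of $|x-x'|$, its second-order part is four times the second derivative. Time derivatives of Lipschitz functions are understood as upper right derivatives.

For small $r$ we have $\cL^*r^\alpha\le\alpha r^{3/4}(3.76-b\cdot y)$. By \eqref{b}, this is at most $-\frac13r^{3/4}+C\Lambda^{3/4}$. Hence, for a large constant $C_2$,
\[
\cL_2(r^\alpha+r'^\alpha)\le-\tfrac16\Sigma^{3/4}+C_2\Lambda^{3/4}\mathbf 1_{\{r+r'\le C_2\Lambda\}} .
\]
Choose $C_3$ with $|b(x)-b(x')|\le C_3/\Lambda$ in $\mathcal R$, and let $\zeta(p)=C_4(2-e^{-C_3p/2})$. Then $4\zeta''+C_3\zeta'<0$. For large $C_4$, this quantity is at most $-C_2$ on $[0,C_2]$. Define
\[
\Xi=r^\alpha+r'^\alpha+\Lambda^\alpha\zeta(|x-x'|/\Lambda),
\]
which is comparable to $\Sigma^\alpha$. The time derivative of the last term is at most $C\eta\Lambda^{3/4}$, with $C$ independent of $\eta$. We now fix $\eta$ so small that $\cL_2\Xi\le-\frac1{10}\Sigma^{3/4}$. For small $c_1$ it follows that
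\[
\cL_2(s^{-7/8}\Xi)\le s^{-7/8}\Sigma^{3/4}\big(-\tfrac1{10}+Cc_1^2\big)<0\qquad\text{in }\mathcal R\cap\{x\ne x'\}.
\]
Since $\Lambda\ge\rho$, the set $\mathcal R$ stays away from $s=0$. Consider $\phi(t,x)-\phi(t,x')-C_5s^{-7/8}\Xi$. It is negative on the diagonal. For large $C_5$ it is negative on $\{\Sigma=c_1\sqrt s\}$, by \eqref{osc0}. By the last inequality it has no positive maximum elsewhere. This proves \eqref{osc}.

\emph{Step 3: the gradient.} Let $r+\Lambda\le c_2\sqrt s$ with $c_2$ small, and $R=c(r+\Lambda)$. On $[t,t+c'R^2]\times B_R(v)$ we have $|b|\le C/R$. By \eqref{osc}, the oscillation of $\phi$ at each fixed time is at most $o=Cs^{-7/8}R^\alpha$. Let $O$ be the oscillation over the whole cylinder. Comparison with the barriers $o+OR^{-2}(|x-v|^2+C(t''-t'))$, for $t'\le t''$, gives $O\le3o+Cc'O$. So $O\le6o$ for small $c'$. By (F3), $|\nabla\phi(t,v)|\le CO/R\le Cs^{-7/8}(r+\Lambda)^{7/4}$.
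\end{proof}

\subsection{The stability estimate}

\begin{proposition}\label{p:stab}
With the notation above,
\[
\dW(\mu^1_T,\mu^2_T)\le C\,\dW(\mu^1_{T_0},\mu^2_{T_0})+m|X_1(T)-X_2(T)|+C(\tau^{1/8}+\delta^{1/5})\,\delta .
\]
\end{proposition}

\begin{proof}
Let $\chi_\rho=\chi(y/\rho)$. Let $\bar\phi(t)$ be the average of $\phi(t)$ against a smooth probability density $\rho^{-3}\psi(y/\rho)$ supported in $\{r\le\rho\}$. Put
\[
\tilde\phi=\bar\phi+(\phi-\bar\phi)\chi_\rho .
\]
This function is constant on a ball containing both atoms, and $|\nabla\tilde\phi|\le C$. As the masses agree, \eqref{z} gives
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\int\tilde\phi\dd(\mu^1-\mu^2)
={}&\dot{\bar\phi}\int(1-\chi_\rho)\dd(\mu^1-\mu^2)+\int z\big((\phi-\bar\phi)\cL^*\chi_\rho+2\nabla\phi\cdot\nabla\chi_\rho\big)\\
&-\int h(f_2)\nabla(U_1-U_2)\cdot\nabla\tilde\phi .
\end{align*}
Let $\Gamma=\sup_{r\le2\rho}|\nabla\phi|$. By Proposition~\ref{p:dual}, $\Gamma\le C\Lambda^{7/4}s^{-7/8}$. On $\{r\le2\rho\}$ we have $|\phi-\bar\phi|\le C\rho\Gamma$ and $|\cL^*\chi_\rho|\le C\rho^{-2}$. The dual equation and one integration by parts give $|\dot{\bar\phi}|\le C\Gamma/\rho$. Moreover,
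\[
|a_1-a_2|+\int_{r\le2\rho}(f_1+f_2)\le C\rho^3/\Lambda^2 .
\]
Indeed, if $\Lambda/\rho$ is large, \eqref{La} shows that $a_i=0$ and $f_i\le C\Lambda^{-2}$. Otherwise we use \eqref{La} and (S2). So the first two terms are bounded by
\[
C\Gamma\rho^2\Lambda^{-2}\le C\rho^{7/4}s^{-7/8}=C\delta^{21/20}s^{-7/8}.
\]
The third term is where the flatness of $\phi$ compensates the singular mobility. It is bounded by
\[
C\delta\Big(1+\int_0^1\frac{r^2}{(r+\Lambda)^4}\min\Big\{1,\frac{r+\Lambda}{\sqrt s}\Big\}^{7/4}\dd r\Big)\le C\delta s^{-1/2}.
\]
Integration over $I$ yields
\[
\int\tilde\phi(T)\dd(\mu^1_T-\mu^2_T)\le C\,\dW(\mu^1_{T_0},\mu^2_{T_0})+C\delta\tau^{1/8}.
\]
Finally, $\phi_T-\tilde\phi(T)$ is supported in $\{r\le2\rho\}$ and bounded by $C\rho$. Its integral against $z$ is at most $C\rho^2$. The atoms contribute at most $C\rho|a_1-a_2|+m|X_1-X_2|$. Since $\rho^2=\delta^{6/5}$, the claim follows on taking the supremum over $\phi_T$.
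\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:wp} and~\ref{t:stab}]
Let $d(t)=\dW(\mu^1_t,\mu^2_t)$ and $\gamma=\|\nabla W_1-\nabla W_2\|_\infty$. Then
\[
\|\nabla U_1-\nabla U_2\|_\infty\le\frac{\kappa_0}md+m\gamma,\qquad m|X_1-X_2|\le\frac{\kappa_0}{1-\kappa_0}d+C\gamma .
\]
Take $\delta=C(\sup_Id+\gamma)$, which we may assume positive. By \eqref{sqrt}, $\delta$ is as small as we like if $\tau$ and $d(T_0)+\gamma$ are small. Apply Proposition~\ref{p:stab} on each interval $[T_0,t]\subset I$ and absorb the terms containing $\sup_Id$. This gives
\[
\sup_Id\le C(d(T_0)+\gamma)
\]
for a fixed $\tau>0$. If $d(T_0)+\gamma$ is not small, the same inequality holds because $d$ is bounded. By continuity it also holds for $T_0=0$.

Iterating on a bounded time interval proves uniqueness. Every solution is thus the one from Section~\ref{ss:lim}, and all constants depend only on the data. Iterating on $[0,\infty)$ now gives Theorem~\ref{t:stab}. The other assertions of Theorem~\ref{t:wp} are (S2), \eqref{tail}, \eqref{lip} and Lemma~\ref{l:int}.
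\end{proof}

\section{Long-time behaviour}\label{s:long}

\subsection{Energy dissipation identity}
We prove \eqref{edi}. Let $u=\Phi'(f)+\bar U=\bar U-w$, so that the flux is $h(f)\nabla u$. Let $\psi=\chi(y/\rho)(1-\chi(y/R))$ with $y=v-X(t)$. For almost every $t$,
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\int(\Phi(f)+\bar Uf)\psi^2={}&-\int h|\nabla u|^2\psi^2-2\int hu\psi\,\nabla u\cdot\nabla\psi\\
&+\int f\,\partial_t\bar U\,\psi^2+\int(\Phi(f)+\bar Uf)\,\partial_t\psi^2 .
\end{align*}
We have $hw^2\le\min\{1,C\sqrt f\}$ and $f\le C\min\{r^{-2},r^{-6}\}$. So $hu^2\le C\min\{1,r^{-2}\}$, and $\int hu^2|\nabla\psi|^2\le C(\rho+R^{-1})$. By \eqref{lip}, $\partial_t\bar U$ is bounded and the last term tends to zero as $\rho\to0$ and $R\to\infty$. The Cauchy--Schwarz inequality now shows that $\mathcal D=\int h|\nabla u|^2$ is locally integrable in time, and that the second term vanishes in the limit.

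Since $\bar U(X)=0$ and $\frac{\mathrm d}{\mathrm dt}\min U=(\partial_tU)(X)$, we arrive at
\[
\frac{\mathrm d}{\mathrm dt}\Big(\int\Phi(f)+\int U\dd\mu\Big)=-\mathcal D+\int\partial_tU\dd\mu .
\]
As $W$ is even, $\int\partial_tU\dd\mu=\frac{\mathrm d}{\mathrm dt}\frac12\iint W\dd\mu\dd\mu$. This is \eqref{edi}.

\subsection{Relaxation to equilibrium}
An \emph{equilibrium} is a measure of mass $m$ of the form
\[
\mu=G(\bar U_\mu+\theta)\dd v+a\delta_{X_\mu},\qquad\theta,a\ge0,\quad a\theta=0 .
\]
Because $W$ has no sign, $\cH$ need not be convex. We use instead a transport--entropy inequality, proved by duality in the spirit of \cite{BG}.

\begin{lemma}\label{l:T1}
If $\kappa_0$ is small enough and $\mu$ is an equilibrium, then every non-negative measure $\nu$ of mass $m$ with finite second moment satisfies
\[
\cH(\nu)-\cH(\mu)\ge\frac cm\,\dW(\nu,\mu)^2 ,
\]
with an absolute constant $c>0$.
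\end{lemma}

\begin{proof}
All constants in this proof are absolute. Let $E=\bar U_\mu+\theta$ and $f=G(E)$, and let $g$ be the density of the regular part of $\nu$. Put $p(x)=-\log(1-e^{-x})$. Then $p'=-G$ and $\Phi(g)+xg\ge-p(x)$, with equality for $g=G(x)$. Since $aE(X)=0$,
\[
\cH(\nu)-\cH(\mu)=\mathcal E+\frac12\iint W\dd(\nu-\mu)\dd(\nu-\mu),\qquad\mathcal E=\int\Phi(g)+\int E\dd\nu+\int p(E).
\]
The double integral is bounded in modulus by $\|D^2W\|_\infty\dW(\nu,\mu)^2$.

Let $\phi$ be $1$-Lipschitz with $\phi(X)=0$, let $t>0$, and put $\xi=9t^2-t\phi$. For $r\le9t$ we have $0\le\xi\le18t^2$. For $r\ge9t$ we have $|\xi|\le2tr\le\bar U/2$. Hence $E+\xi\ge0$. Using monotonicity of $p$ in the first region and Taylor's formula in the second, we get
\[
p(E+\xi)-p(E)+f\xi\le18t^2f+2t^2r^2p''(r^2/5+\theta).
\]
Since $p''(x)=\sum_nne^{-nx}$ and $G(x)=\sum_ne^{-nx}$,
\[
\int r^2p''(r^2/5+\theta)\dd v=C\sum_{n\ge1}n^{-3/2}e^{-n\theta}\le C\int f\le Cm .
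\]
Now $\int\Phi(g)+\int(E+\xi)\dd\nu\ge-\int p(E+\xi)$. Therefore
\[
\mathcal E\ge\int f\xi-\int\xi\dd\nu-Cmt^2\ge t\int\phi\dd(\nu-\mu)-Cmt^2 .
\]
Optimising over $\phi$ and $t$ gives $\mathcal E\ge\dW(\nu,\mu)^2/(Cm)$. The interaction term is absorbed for small $\kappa_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:long}]
The bounds on $f$ show that $\cH(\mu_t)$ is bounded, so $\mathcal D\in L^1(0,\infty)$ by \eqref{edi}. Let $t_n\to\infty$. Along a subsequence, the translates $\mu_{t_n+\cdot}$ converge as in Section~\ref{ss:lim}, and the limit has zero flux off its curve. Let $\mu=f\dd v+a\delta_X$ be the limit at time $0$. Then $\nabla f+h(f)\nabla U_\mu=0$ in $\R^3\setminus\{X\}$. So either $f=0$, or $f=G(\bar U_\mu+\theta)$ with $\theta\ge0$. If $a>0$, the times $t_n$ are eventually singular, and (S3) forces the second alternative with $\theta=0$. Thus $\mu$ is an equilibrium.

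By Lemma~\ref{l:T1}, $\mu$ is the unique minimiser of $\cH$. It is even, by uniqueness, so $X_\mu=0$. The limit does not depend on the sequence $t_n$, and the stated convergences follow by dominated convergence.

Finally, by \eqref{pot},
\[
(1+\kappa)^{-3/2}m_c\le\int G(\bar U_\mu)\le(1-\kappa)^{-3/2}m_c .
\]
If $m$ exceeds the upper bound, then $a_{\min}>0$, and so $a(t)>0$ for large $t$. If $m$ is below the lower bound, then $\theta>0$. In that case \eqref{two} shows that $\liminf_{t\to\infty}\lambda(t)>0$.
\end{proof}

\subsection{Concluding remark}
Hypothesis (H3) keeps the potential close to an isotropic quadratic one. For strong interactions $U$ may have several minima, and we make no claim about that regime. The remainder $O(r^{-3/2})$ in Theorem~\ref{t:prof} is weaker than the remainder $O(r^{-1})$ known for isotropic solutions with $W=0$ \cite{Ho}. Outside that case, we have not shown that the truncation of the mobility used in \cite{Ho} converges to our solution. By Theorem~\ref{t:wp}, this will follow once its limits are shown to satisfy (S1)--(S3).

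\begin{thebibliography}{99}
\bibitem{APT} A.~Arnold, M.~Pirner, G.~Toshpulatov, \emph{Long time behavior of Fokker--Planck equations for bosons and fermions}, arXiv:2601.17594.
\bibitem{AS} D.~G.~Aronson, J.~Serrin, \emph{Local behavior of solutions of quasilinear parabolic equations}, Arch. Rational Mech. Anal. 25 (1967), 81--122.
\bibitem{BGT} N.~Ben Abdallah, I.~M.~Gamba, G.~Toscani, \emph{On the minimization problem of sub-linear convex functionals}, Kinet. Relat. Models 4 (2011), 857--871.
\bibitem{BG} S.~G.~Bobkov, F.~G\"otze, \emph{Exponential integrability and transportation cost related to logarithmic Sobolev inequalities}, J. Funct. Anal. 163 (1999), 1--28.
\bibitem{BFZ} S.~Buccheri, F.~Farroni, G.~Zecca, \emph{Well-posedness results for superlinear Fokker--Planck equations}, arXiv:2601.09341.
\bibitem{CCLR} J.~A.~Ca\~nizo, J.~A.~Carrillo, P.~Lauren\c cot, J.~Rosado, \emph{The Fokker--Planck equation for bosons in 2D: well-posedness and asymptotic behavior}, Nonlinear Anal. 137 (2016), 291--305.
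\bibitem{CHR} J.~A.~Carrillo, K.~Hopf, J.~L.~Rodrigo, \emph{On the singularity formation and relaxation to equilibrium in 1D Fokker--Planck model with superlinear drift}, Adv. Math. 360 (2020), 106883.
\bibitem{Ch} P.-H.~Chavanis, \emph{Nonlinear mean field Fokker--Planck equations. Application to the chemotaxis of biological populations}, Eur. Phys. J. B 62 (2008), 179--208.
\bibitem{Do} R.~L.~Dobrushin, \emph{Vlasov equations}, Funct. Anal. Appl. 13 (1979), 115--123.
\bibitem{EGZ} A.~Eberle, A.~Guillin, R.~Zimmer, \emph{Quantitative Harris-type theorems for diffusions and McKean--Vlasov processes}, Trans. Amer. Math. Soc. 371 (2019), 7135--7173.
\bibitem{Ho} K.~Hopf, \emph{Singularities in $L^1$-supercritical Fokker--Planck equations: A qualitative analysis}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 41 (2024), 357--403. Numbering as in arXiv:2107.08531.
\bibitem{IL} H.~Ishii, P.-L.~Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990), 26--78.
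\bibitem{KQ} G.~Kaniadakis, P.~Quarati, \emph{Classical model of bosons and fermions}, Phys. Rev. E 49 (1994), 5103--5110.
\bibitem{LSU} O.~A.~Lady\v zenskaja, V.~A.~Solonnikov, N.~N.~Ural'ceva, \emph{Linear and quasilinear equations of parabolic type}, Amer. Math. Soc., 1968.
\bibitem{LR} T.~Lindvall, L.~C.~G.~Rogers, \emph{Coupling of multidimensional diffusions by reflection}, Ann. Probab. 14 (1986), 860--872.
\bibitem{TTZ} H.~Tettamanti, G.~Toscani, M.~Zanella, \emph{Structure-preserving schemes for Fokker--Planck equations with superlinear drift: relaxation to equilibrium and condensation}, arXiv:2612.28915.
\bibitem{To} G.~Toscani, \emph{Finite time blow up in Kaniadakis--Quarati model of Bose--Einstein particles}, Comm. Partial Differential Equations 37 (2012), 77--87.
\end{thebibliography}

\end{document}
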